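\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\SJ{\mathbb S}
\def\HC{\textup{\textsf{HC}}}
\def\CH{\textup{\textsf{CH}}}
\def\ZFC{\textup{\textsf{ZFC}}}
\def\LGD{\textup{\textsf{LGD}}}
\def\IND{\textup{\textsf{IND}}}
\def\HOD{\textup{\textsf{HOD}}}
\def\res{{\upharpoonright}}
\def\dom{\operatorname{dom}}
\def\hgt{\operatorname{ht}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\title{A well-ordered scale for functionals of type three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann and Sanders have shown that the functionals witnessing basic theorems about open sets are not computable (Kleene S1-S9) in any functional of type two. They ask how such functionals compare, and call for a scale on which to measure them. We show that Kleene reducibility modulo type two provides one. Assume the Continuum Hypothesis and the determinacy of definable open games of length $\omega_1$; these are jointly consistent relative to large cardinals. Then the definable countably based functionals are \emph{well-ordered}. The first step is Gandy's \emph{superjump}, in a strong sense: either a definable specification has a realiser computable in type two, or all its realisers compute the superjump. An analogous gap lies above cofinally many degrees. The Continuum Hypothesis alone implies that every Baire realiser computes non-monotone induction. Finally, definability and large cardinals are both needed: in $\ZFC$ the power set of $\omega_1$ embeds into the degrees, and comparability of the definable functionals makes $\omega_1$ measurable in $\HOD$.
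\end{abstract}
\maketitle

\section{Introduction}
\subsection{Aim and motivation}
In \cite{NS20}, Normann and Sanders study open sets that are given only by a characteristic function. They find that the objects provided by the Heine-Borel, Urysohn, and Baire category theorems then become \emph{genuinely of type three}: no functional of type two computes them from the data, in the sense of Kleene's S1-S9. Many further examples have been found since.

\smallskip

Such a result gives no positive description of what the functional can compute. For the Baire category theorem, \cite{NS20} constructs one realiser from the non-monotone induction operator $\IND$. It is left as a research problem (\cite[Remark 6.12]{NS20}) how complex Baire realisers have to be, and how they relate to realisers for the Heine-Borel and Pincherle theorems. Normann asks in \cite[\S1.1]{Nor22} whether $\IND$ is needed. Behind these questions lies a general one. The usual comprehension functionals are of type two and hence cannot measure the new functionals, and Normann and Sanders call for a separate scale in \cite[\S1.2]{NS24}.

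\smallskip

The aim of this paper is to provide such a scale. Write $\Phi\preceq\Psi$ if $\Phi$ is computable in $\Psi$ and some functional of type two, and call the equivalence classes \emph{degrees}. The genuinely type three functionals are those outside the least degree. We show that, under suitable hypotheses, the definable degrees below Kleene's quantifier $\exists^3$ form a well-ordering. Moreover, every non-computability result of the above kind then implies a positive lower bound for all realisers.

\subsection{Overview}\label{overview}
Precise definitions are in Sections \ref{prelim} and \ref{trees}. Functionals are total, and `definable' means ordinal definable. A \emph{specification} says which outputs are acceptable for which type two inputs, and a \emph{realiser} is any functional meeting it. All specifications that can be written in higher-order arithmetic without parameters are definable. The axiom $\LGD$ states that definable open games of length $\omega_1$ are determined. By a theorem of Woodin and Lemma \ref{con}, it is consistent with the Continuum Hypothesis $\CH$, relative to large cardinals.

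\smallskip

First of all, our main result is as follows. Here $B_U$ is the functional that follows its input through a tree $U$ without uncountable branches, and $J_U$ is a halting problem relative to $B_U$, with $B_U\prec J_U$.

\begin{main}\label{A}
Assume $\CH+\LGD$.
\begin{enumerate}
\item The degrees of the definable countably based functionals are well-ordered by $\preceq$, and there is no largest one.
\item Let $P$ be a definable specification. Either $P$ has a realiser computable in a type two functional, or $\SJ\preceq\Phi$ for every realiser $\Phi$ of $P$, where $\SJ$ is Gandy's superjump.
\item Let $P$ be a definable specification and $U$ a definable tree. Either $P$ has a realiser $\Phi\preceq B_U$, or $J_U\preceq\Phi$ for every realiser $\Phi$ of $P$. The degrees of these $B_U$ are cofinal among those in \textup{(a)} and include the degree of $\IND$.
\end{enumerate}
\end{main}
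The realisers in (b) and (c) need not be definable or countably based. Taking for $P$ the graph of a functional, we see that $\SJ$ is the weakest definable functional that is genuinely of type three, and that $J_U$ is the immediate successor of $B_U$.

Countably based functionals are $\preceq\exists^3$, as one can search for a countable part of the input that determines the output. Under $\CH$, all other functionals are $\succeq\exists^3$ by Hartley's theorem (\cite{Har83}). Thus, item (a) accounts for all definable degrees strictly below $\exists^3$.

\smallskip

Secondly, we locate the functionals from \cite{NS20} on this scale. This answers the above questions about Baire realisers under $\CH$, modulo type two.

\begin{main}\label{B}
Assume $\CH$. There is a type two functional $F$ such that $\IND$ is computable in $F$ together with any one of the following: a Baire realiser, the $\Delta$-functional, a Pincherle realiser, a $\Theta$-functional. Conversely, $\IND$ and $F$ compute a functional of each of these kinds.
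\end{main}

Thirdly, Theorem \ref{A}(a) fails without definability and cannot be proved in $\ZFC+\CH$.

\begin{main}[$\ZFC$]\label{C}
The power set of $\omega_1$, ordered by inclusion, embeds into the degrees of countably based functionals below $\IND$. If any two definable countably based functionals are comparable, then $\omega_1$ is a measurable cardinal in $\HOD$.
\end{main}

Together, Theorems \ref{A} and \ref{C} give a type three counterpart of the picture behind Martin's conjecture: the degrees are complicated, while the definable ones are well-ordered, with steps given by a jump. We finish this section with a remark on the origin of our methods.

\begin{rem}[Earlier work]
The closest precedents lie at lower types. They are the theorems of Wadge and Martin-Monk (\cite[\S21.E]{Kec95}), Steel's classification of jump operators (\cite{Ste82}), and the study of Kleene degrees of sets of reals (\cite{HS80}). Section \ref{wo} adapts Wadge's game and the Martin-Monk composition of strategies, with Spector's theorem in place of the Baire property.

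At type three, the idea of switching the input at a countable stage, used in Theorem \ref{dich}, goes back to Hartley (\cite{Har83}). He also characterises the superjump via effective discontinuity (\cite{Har85}). Transfinite query procedures, and computations that evaluate an argument only where needed, are studied in \cite{Nor22}. Lemma \ref{cof}(b) is a transfinite form of the usual bound on decision tree depth in terms of certificates (\cite{BI87}). Trees without uncountable branches are compared via games in \cite{HV90}, and Section \ref{chaos} borrows from club shooting (\cite{BHK76}).
\end{rem}

\section{Preliminaries}\label{prelim}
\subsection{Higher-order computability theory}
We work in $\ZFC$, and `computable' refers to S1-S9 (\cite{Kle59}, \cite[Ch.\ 5]{LN15}). We use the recursion and substitution theorems without comment. A type three functional may take values in $\N^\N$, by means of an extra numerical argument.

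\smallskip

First of all, coding is immaterial for $\preceq$. Let $\HC$ be the set of hereditarily countable sets and fix a bijection $\iota:\HC\to\N^\N$. Via $\iota$, a function $G:\HC\to\HC$ is an object of type two, and a map $\Phi$ from such functions to $\HC$ is a functional of type three. The degree of $\Phi$ does not depend on $\iota$. Up to degree, every functional in the ordinary sense has this form: restrict $G$ to $\N^\N$ and read values outside $\N$ as $0$.

We call $\Phi$ \emph{definable} if it is ordinal definable as such a map. This covers all functionals that are ordinal definable in the ordinary sense. We write $G^{[j]}(x)=G(\langle j,x\rangle)$.

An \emph{operation} is any fixed function on $\HC$, of any number of arguments. Operations are type two objects, so our algorithms may use finitely many of them.

\begin{lemma}\label{rec}
Let $f$ be a partial function on $\HC$. The following are uniformly computable in $f$ and suitable operations, with $f$ evaluated only at the indicated points.
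\begin{enumerate}
\item The restriction $f\res a$, for $a\in\HC$ with $a\subseteq\dom f$.
\item The sequence $(x_\beta)_{\beta<\alpha}$ given by $x_\beta=f((x_\gamma)_{\gamma<\beta})$, for any $\alpha<\omega_1$ for which it is defined.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and $a\neq\emptyset$, an operation lists $a$ as $(a_n)_{n\in\N}$. We compute the real $\langle n,m\rangle\mapsto\iota(f(a_n))(m)$, and another operation turns it into $f\res a$. For (b), apply (a) to the set $\alpha$ and the function $\beta\mapsto f((x_\gamma)_{\gamma<\beta})$, using the recursion theorem. This converges by induction on $\alpha$.
\end{proof}

Secondly, we need some terminology for countable pieces of information.

\begin{defi}
A \emph{fragment} is a partial function from $\HC$ to $\HC$ with countable domain. A \emph{specification} is a set $P$ of pairs $(G,z)$ with $G:\HC\to\HC$ and $z\in\HC$.
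\begin{enumerate}
\item A fragment $p$ \emph{decides} $\Phi$, with value $z$, if $\Phi(G)=z$ for all $G\supseteq p$. The functional $\Phi$ is \emph{countably based} if every $G$ contains such a fragment.
\item A \emph{realiser} of $P$ is a functional $\Phi$ with $(G,\Phi(G))\in P$ for all $G$. A fragment $p$ \emph{settles} $P$ if there is $z$ with $(G,z)\in P$ for all $G\supseteq p$.
\item Let $\Psi$ be $\{0,1\}$-valued. Then $\Xi$ \emph{certifies} $\Psi$ if some algorithm relative to $\Xi$ and a type two functional outputs, for each $H$ with $\Psi(H)=1$, a countable set $C$ such that $H\res C$ decides $\Psi$. It may diverge for other $H$.
\end{enumerate}
\end{defi}
The specification of a theorem accepts every output when the input violates the hypothesis of that theorem.

\begin{lemma}\label{bit}
Every functional $\Phi$ has the same degree as a $\{0,1\}$-valued functional, which is definable if $\Phi$ is, and countably based if $\Phi$ is.
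\end{lemma}
\begin{proof}
Let $\Phi^\flat(G)=1$ if $G^{[1]}(\Phi(G^{[0]}))=1$, and $0$ otherwise. Then $\Phi^\flat\preceq\Phi$. To recover $\Phi$, let $G^{[1]}(z)$ test whether $\iota(z)(n)=m$, and search for $m$.
\end{proof}

Thirdly, we recall two classical functionals. The \emph{superjump} $\SJ(e,H)$ is $1$ if $\{e\}(H)$ converges and $0$ otherwise, for $H$ of type two (\cite{Gan67}); we regard $e$ as one more value of $H$. It is definable, and it is genuinely of type three by diagonalisation. It is countably based, as only the values of $H$ at functions computable in $H$ matter. A convergent computation $\{e\}(H)$ has a countable computation tree, which can be computed from $e$ and $H$. Hence a constant functional certifies $\SJ$.

For $\Gamma:2^\N\to2^\N$, put $X_0=\emptyset$ and $X_{\alpha+1}=X_\alpha\cup\Gamma(X_\alpha)$, and take unions at limits. The \emph{closure ordinal} $\gamma$ is least with $X_{\gamma+1}=X_\gamma$, and $\IND(\Gamma)=X_\gamma$. For $\alpha<\gamma$, the numbers
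\begin{equation}\label{label}
n_\alpha=\min(X_{\alpha+1}\setminus X_\alpha)
\end{equation}
are distinct. By Lemma \ref{rec}, we can compute $(X_\beta)_{\beta\le\alpha+1}$ from $\Gamma$ and $\alpha$.

\subsection{Long games}\label{games}
Let $W$ be a set of countable sequences from $\HC$. In the associated game, players I and II alternate in choosing elements of $\HC$ for $\omega_1$ moves, with I moving first at limits. Player I wins if and only if some initial segment of the play is in $W$. The axiom $\LGD$ states that this game is determined for every ordinal definable $W$.

Woodin has shown that the determinacy of all ordinal definable games of length $\omega_1$ on the integers is consistent with $\ZFC$, relative to large cardinals at the level of a Woodin limit of Woodin cardinals; see \cite[\S7F]{Nee04}. This determinacy implies $\LGD$, since a code for an element of $\HC$ can be played in $\omega$ integer moves.

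\begin{lemma}\label{con}
If $\ZFC+\LGD$ is consistent, then so is $\ZFC+\CH+\LGD$.
\end{lemma}
\begin{proof}
Collapse $2^{\aleph_0}$ to $\aleph_1$ with countable conditions. This forcing is countably closed and homogeneous. Hence $\HC$ is unchanged, and any $W$ that is ordinal definable in the extension is ordinal definable in the ground model.

A winning strategy for II remains winning, as there are no new positions. Suppose a winning strategy for I is defeated in the extension by a play of length $\omega_1$. Using countable closure, we can decide longer and longer initial segments of this play by a descending $\omega_1$-sequence of conditions. This defeats the strategy in the ground model, a contradiction.
\end{proof}

\section{Trees and their jumps}\label{trees}
In this section, we introduce the functionals $B_U$ and $J_U$. All results are in $\ZFC$.

\begin{defi}
A \emph{tree} is a set $U$ of countable sequences from $\HC$ that is closed under initial segments, contains all finite sequences, and has no branch of length $\omega_1$. A \emph{run} is a sequence outside $U$ whose proper initial segments are in $U$. For $K:\HC\to\HC$, let $B_U(K)$ be the unique run $g$ with $g(\xi)=K(g\res\xi)$ for all $\xi$.
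\end{defi}
Clearly, $B_U$ is countably based, and it is definable if $U$ is.

\begin{lemma}\label{cof}~
\begin{enumerate}
\item There is a definable tree $U$ such that $B_U$ has the degree of $\IND$.
\item If $\Phi$ is definable and countably based, then $\Phi\preceq B_U$ for a definable tree $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $U$ consist of the sequences whose entries at infinite positions are distinct natural numbers. Given $\Gamma$, put $K(g)=n_\alpha$ if $g$ has length $\omega+\alpha$ with $\alpha<\gamma$, and $K(g)=0$ otherwise. The length $\lambda$ of $B_U(K)$ is at least $\gamma$, so $\IND(\Gamma)=X_\lambda$.

Conversely, given $K$, first compute the initial $\omega$ entries of its run. Code a sequence $(m_\xi)$ of distinct numbers by the set $\{\langle m_\xi,m_\eta\rangle:\xi\le\eta\}$. Let $\Gamma$ extend such a code by the next value of $K$ if this value is a new natural number, and let $\Gamma$ fix all other sets. Then $\IND(\Gamma)$ codes the rest of the run except for its last entry, which is one more value of $K$.

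\smallskip

For (b), we may assume that $\Phi$ is $\{0,1\}$-valued. Let $U$ consist of the finite sequences and all sequences of triples of fragments $(c^0_\xi,c^1_\xi,p_\xi)$ such that, for all $\xi$:
\begin{itemize}
\item each of $c^0_\xi,c^1_\xi,p_\xi$ extends $\bigcup_{\eta<\xi}p_\eta$;
\item $c^i_\xi$ decides $\Phi$ with value $i$, and $\dom c^i_\xi\subseteq\dom p_\xi$, for $i=0,1$.
\end{itemize}
Suppose $U$ has a branch of length $\omega_1$. Choose $G\supseteq\bigcup_\xi p_\xi$ and a fragment $c\subseteq G$ deciding $\Phi$, say with value $i$. Then $c$ and $c^{1-i}_\xi$ disagree at some point $x_\xi$. This point is in $\dom p_\xi$ but not in $\dom p_\eta$ for $\eta<\xi$. Thus the countable set $\dom c$ has $\aleph_1$ elements, a contradiction. So $U$ is a definable tree.

Given $G$, define $K(g)$ as follows. Suppose $g$ is a sequence of triples as above and the union $p$ of its $p_\eta$ does not decide $\Phi$. An operation then chooses $c^0,c^1\supseteq p$ deciding $\Phi$ with values $0$ and $1$, and we put $K(g)=(c^0,c^1,G\res(\dom c^0\cup\dom c^1))$. Otherwise put $K(g)=0$. The run of $K$ cannot leave $U$ before it has produced a fragment of $G$ deciding $\Phi$. An operation reads off $\Phi(G)$ from this fragment.
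\end{proof}

Next, we define a halting problem relative to $B_U$ in which arguments of $B_U$ are only evaluated along the run.

\begin{defi}
For $H:\HC\to\HC$, let $v_H$ be the partial function on $\HC$ defined inductively by the following clauses.
\begin{itemize}
\item If $H(0,a)=0$, then $v_H(a)=H(1,a)$.
\item If $H(0,a)\neq0$ and $g$ is a run with $g(\xi)=v_H(H(2,a,g\res\xi))$ for all $\xi$, then $v_H(a)=H(3,a,g)$.
\end{itemize}
Let $J_U(H)=1$ if $v_H(0)$ is defined, and $J_U(H)=0$ otherwise.
\end{defi}
We think of $H$ as a program, of $a$ as a \emph{call}, and of $H(2,a,g)$ as the \emph{sub-call} that $a$ makes after receiving the answers $g$. Note that $J_U$ is definable if $U$ is.

\begin{thm}\label{jump}
For every tree $U$, the functional $J_U$ is countably based, $B_U$ certifies $J_U$, and $B_U\prec J_U$.
\end{thm}
\begin{proof}
First of all, suppose $v_H(a)$ is defined. Let $C_a$ be the set of arguments at which $H$ is consulted in its evaluation, sub-calls included. By induction, $C_a$ is countable and $H\res C_a$ determines $v_H(a)$.

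If $v_H(a)$ is undefined, then $a$ has a first sub-call with undefined value, preceded by countably many with defined value. So if $J_U(H)=0$, we obtain calls $a_0=0,a_1,\dots$, each the first undefined sub-call of the previous one. Let $H'$ agree with $H$ at the countably many arguments used to identify this sequence. Then $v_{H'}(a_n)$ can only be defined after $v_{H'}(a_{n+1})$ has been defined, so $J_U(H')=0$. Hence $J_U$ is countably based.

\smallskip

Secondly, we compute $(v_H(a),C_a)$ from $B_U$ and $H$ whenever $v_H(a)$ is defined, using the recursion theorem. The case $H(0,a)=0$ is immediate. Otherwise, define $K_a(g)$ as follows. Go through the initial segments $g\res\xi$ of $g$, including $g$ itself, by Lemma \ref{rec}. As long as $g\res\xi$ lies in $U$ and equals the sequence of answers obtained so far, evaluate the sub-call $H(2,a,g\res\xi)$. If the sub-call for $g$ itself is evaluated, output its value. In all other cases output $0$.

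Only actual sub-calls of $a$ are evaluated, and these converge by induction. Hence $K_a$ is total and $B_U(K_a)$ is the run in the definition of $v_H(a)$. From this run we obtain $v_H(a)$, and also $C_a$ by collecting the sets for the sub-calls. Thus $B_U$ certifies $J_U$.

\smallskip

Thirdly, programs can emulate Kleene computations relative to $B_U$ and a type two functional $F$. Treat each computation tuple, with its real and numerical arguments, as a call. For all schemes except the application of $B_U$, the value is found by evaluating at most $\omega$ sub-computations in turn. Runs have length at least $\omega$, and we fill the remainder with trivial sub-calls. An application of $B_U$ is evaluated along the run of its argument, each entry being supplied by an auxiliary call that evaluates $\omega$ sub-computations. By induction on computations, a convergent tuple receives its correct value.

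Let $H^F_t$ be the program whose call $0$ evaluates the tuple $t$ in this way and then, if the value is not $0$, makes a call that calls itself. For convergent $t$, we have
\begin{equation}\label{emul}
J_U(H^F_t)=1\iff t\text{ has value }0.
\end{equation}
Each value of $H^F_t$ is obtained from $t$ and at most one value of $F$, by operations that do not depend on $F$. Taking $F=K$ and a tuple $t$ that tests whether $\iota(B_U(K))(n)=m$, we obtain $B_U\preceq J_U$.

Finally, suppose $J_U$ is computable in $B_U$ and $F$. We may assume that $F$ computes the operations just mentioned. Let $t_e$ be the tuple for $\{e\}(B_U,F,e)$. The function $D(e)=J_U(H^F_{t_e})$ is computable in $B_U$ and $F$, say with index $d$. Then $t_d$ converges with value $D(d)$, and \eqref{emul} gives $D(d)=1\iff D(d)=0$, a contradiction.
\end{proof}

\section{The scale}
In this section, we prove Theorem \ref{A}. We assume $\CH+\LGD$ and fix an enumeration $(r_\alpha)_{\alpha<\omega_1}$ of $\HC$ without repetitions. This enumeration occurs in our algorithms, but not in the rules of our games.

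\smallskip

All games are played in rounds $\alpha<\omega_1$, each consisting of four moves.
\begin{itemize}
\item Player I names a countable set $E_\alpha\subseteq\HC$.
\item Player II names a countable set $D_\alpha\subseteq\HC$ containing $E_\alpha$ and all earlier $D_\beta$.
\item Player I plays a fragment $p_\alpha$ with domain $D_\alpha$, extending all earlier $p_\beta$.
\item Player II plays a fragment $q_\alpha$ with domain $D_\alpha$, extending all earlier $q_\beta$.
\end{itemize}
The first player to break these rules loses. We may assume that strategies keep to the rules after the winner is known.

A player \emph{plays} $G$ by always naming the least legal set that contains $r_\alpha$, and choosing the fragment $G\res D_\alpha$. Suppose the opponent follows a fixed strategy. Strategies are operations, so by Lemma \ref{rec} the position after round $\alpha$ is computable from $G$ and $\alpha$. The union $G'$ of the opponent's fragments is total. It is computable from $G$ and operations, since $G'(r_\alpha)$ is known after round $\alpha$.

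\subsection{A dichotomy for realisers}
Items (b) and (c) of Theorem \ref{A} are instances of the following.

\begin{thm}\label{dich}
Let $P$ be a definable specification, and let $\Psi$ be a definable $\{0,1\}$-valued functional that is certified by $\Xi$. Then $P$ has a realiser $\Phi\preceq\Xi$, or $\Psi\preceq\Phi$ for every realiser $\Phi$ of $P$.
\end{thm}
\begin{proof}
Let I win if there is a round $\alpha$ in which $p_\alpha$ decides $\Psi$ with value $1$, and $q_\alpha$ settles $P$ for the \emph{first} such $\alpha$. This game is determined by $\LGD$.

\smallskip

Suppose I has a winning strategy. Given $G$, let II play $G$ against it, and let $H=\bigcup_\alpha p_\alpha$. Then $H$ is computable from $G$, and $\Psi(H)=1$ since I wins. Use $\Xi$ to compute a countable $C$ such that $H\res C$ decides $\Psi$. An operation yields $\beta$ with $C\subseteq\{r_\alpha:\alpha\le\beta\}$. Now $p_\beta$ decides $\Psi$ with value $1$, so the first such round is at most $\beta$. Therefore $q_\beta=G\res D_\beta$ settles $P$. We compute $q_\beta$, and an operation provides an output acceptable for all its extensions. This defines a realiser $\Phi\preceq\Xi$.

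\smallskip

Suppose II has a winning strategy, and let $\Phi$ be any realiser of $P$. A fragment $q$ that does not settle $P$ does not decide $\Phi$. Hence we can choose $G_{q,0},G_{q,1}\supseteq q$ with $\Phi(G_{q,0})\neq\Phi(G_{q,1})$. The map $(q,i,x)\mapsto G_{q,i}(x)$ is an operation.

Given $H$, let I play $H$ against the strategy. For $i=0,1$, compute $G_i(r_\alpha)$ as follows, from the position after round $\alpha$. If $p_\beta$ decides $\Psi$ with value $1$ for some $\beta\le\alpha$, take the least such $\beta$ and output $G_{q_\beta,i}(r_\alpha)$. This makes sense because II wins, so that $q_\beta$ does not settle $P$. If there is no such $\beta$, output $q_\alpha(r_\alpha)$.

If $\Psi(H)=0$, the first case never occurs and $G_0=G_1$. If $\Psi(H)=1$, then some fragment of $H$ decides $\Psi$, so there is a least round $\beta$ as above. Then $G_i=G_{q_\beta,i}$, since $q_\alpha\subseteq q_\beta$ for $\alpha<\beta$. Thus $\Psi(H)=1$ if and only if $\Phi(G_0)\neq\Phi(G_1)$, and so $\Psi\preceq\Phi$.
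\end{proof}

\subsection{Well-ordering}\label{wo}
For $\{0,1\}$-valued, definable, countably based $\Phi$ and $\Psi$, let $\mathcal G(\Phi,\Psi)$ be the following game: I wins if in some round $p_\alpha$ decides $\Phi$ and $q_\alpha$ decides $\Psi$, with the same value.

\begin{lemma}\label{wadge}
If \textup{I} has a winning strategy in $\mathcal G(\Phi,\Psi)$, then $\Psi\preceq\Phi$. If \textup{II} has one, then $\Phi\preceq\Psi$.
\end{lemma}
\begin{proof}
Let the other player play $G$, and let $G'$ be the response of the strategy. In the first case $\Psi(G)=\Phi(G')$. In the second case, $p_\alpha$ and $q_\alpha$ eventually decide $\Phi$ and $\Psi$, as these are countably based and the $D_\alpha$ exhaust $\HC$. Since II wins, $\Phi(G)=1-\Psi(G')$.
\end{proof}

\begin{thm}\label{wf}
The degrees of definable countably based functionals are well-ordered.
\end{thm}
\begin{proof}
They are linearly ordered by $\LGD$ and Lemmas \ref{bit} and \ref{wadge}. Suppose $\Phi_0\succ\Phi_1\succ\cdots$, where each $\Phi_n$ is definable, countably based, and $\{0,1\}$-valued. Write $\mathcal O^Z$ for the hyperjump of $Z\subseteq\N$, and define $\{0,1\}$-valued functionals by
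\[
\Psi_{n,k}(G)=1\iff k\in\mathcal O^{Z},\quad\text{where }Z=\{j\in\N:\Phi_{n+1}(G^{[j]})=1\}.
\]
Each $\Psi_{n,k}$ is definable and countably based. Also $\Psi_{n,k}\preceq\Phi_{n+1}$, as the hyperjump is an operation. Hence $\Phi_n\not\preceq\Psi_{n,k}$, and so I has a winning strategy in $\mathcal G(\Phi_n,\Psi_{n,k})$.

\smallskip

We play against all these strategies at once. In round $\alpha$, they name countably many countable sets. In every game, II names the same countable transitive set $D_\alpha$, which includes these sets, all earlier $D_\beta$, and $\{r_\alpha\}$. The strategies answer with fragments $p^{n,k}_\alpha$. In the game indexed by $(n,k)$, player II then plays the fragment $q^n_\alpha$ on $D_\alpha$ given by
\[
q^{n}_\alpha(\langle j,x\rangle)=p^{n+1,j}_\alpha(x)\qquad(j\in\N),
\]
with value $0$ at all other points. This is well-defined since $D_\alpha$ is transitive, and it extends the earlier moves of II.

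Let $G_{n,k}=\bigcup_\alpha p^{n,k}_\alpha$ and $Q_n=\bigcup_\alpha q^n_\alpha$. These are total and $Q_n^{[j]}=G_{n+1,j}$. As I wins every game, $\Phi_n(G_{n,k})=\Psi_{n,k}(Q_n)$. For $Z_n=\{k:\Phi_n(G_{n,k})=1\}$, this says that $Z_n=\mathcal O^{Z_{n+1}}$ for all $n$. By Spector's theorem (\cite[Ch.\ II]{Sac90}), the least ordinal not computable in $Z$ is smaller than the least ordinal not computable in $\mathcal O^Z$. We obtain an infinite descending sequence of ordinals, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For (a), use Theorem \ref{wf}; there is no largest degree by Lemma \ref{cof}(b) and Theorem \ref{jump}. For (b), apply Theorem \ref{dich} with $\Psi=\SJ$ and $\Xi$ constant. For (c), apply it with $\Psi=J_U$ and $\Xi=B_U$, using Theorem \ref{jump}. The last sentence of (c) is Lemma \ref{cof}.
\end{proof}

\section{The Baire category theorem and the $\Delta$-functional}
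In this section, we prove Theorem \ref{B}, for which no determinacy is needed.

A \emph{Baire realiser} maps each sequence of dense open subsets of $\R$, given by characteristic functions, to a point of their intersection. A function $Y:[0,1]\to[0,1]$ \emph{represents} an open set $O\subseteq[0,1]$ if $O=\{x:Y(x)>0\}$ and $O$ contains all points of $[0,1]$ at distance less than $Y(x)$ from $x$. For such $Y$, the function $\Delta(Y)$ gives the distance to $[0,1]\setminus O$, and it is constantly $1$ if $O=[0,1]$. We shall apply these functionals to valid inputs only.

For Pincherle realisers and $\Theta$-functionals, we need only the following facts. Every $\Theta$-functional computes a Pincherle realiser, which computes $\Delta$ given $\exists^2$ (\cite[\S7.2]{NS20}). Moreover, $\IND$ and $\exists^2$ compute a Baire realiser (\cite[Theorem 6.5]{NS20}) and a $\Theta$-functional (\cite{Nor18,Nor22}). We note that every $\Theta$-functional computes $\IND$ given the Suslin functional, provably in $\ZFC$ (\cite{Nor18}).

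\begin{proof}[Proof of Theorem \ref{B}]
By these facts, it suffices to compute $\IND$ from a Baire realiser and from $\Delta$, using fixed operations. Enumerate $\R$ without repetitions as $(s_\alpha)_{\alpha<\omega_1}$. An operation finds $\alpha$ from any representation of $s_\alpha$. Let $\Gamma$ be given, with stages $X_\alpha$, closure ordinal $\gamma$, and numbers $n_\alpha$ as in \eqref{label}.

\smallskip

First of all, let $O_n=\R\setminus\{s_\alpha:\alpha<\gamma\text{ and }n_\alpha=n\}$. This set misses at most one point, so it is open and dense. Whether $s_\alpha\in O_n$ can be read off from $X_\alpha$ and $X_{\alpha+1}$, so the sequence $(O_n)$ is computable from $\Gamma$. A Baire realiser returns a point $s_\beta$ with $\beta\ge\gamma$, and then $\IND(\Gamma)=X_\beta$.

\smallskip

Secondly, fix $k\in\N$ and define $Y$ at $s_\alpha\in[0,1]$ as follows. If $k\notin X_{\alpha+1}$, put $Y(s_\alpha)=2^{-n_\alpha-3}$ in case $\alpha<\gamma$, and $Y(s_\alpha)=1$ otherwise. If $k\in X_{\alpha+1}$, let $\alpha_0\le\alpha$ be least with $k\in X_{\alpha_0+1}$. The open intervals with centre $s_\beta$ and radius $2^{-n_\beta-3}$, for $\beta<\alpha_0$, have total length at most $\frac12$. An operation applied to $(n_\beta)_{\beta<\alpha_0}$ chooses $z\in[0,1]$ outside all of them, and we put $Y(s_\alpha)=|s_\alpha-z|$.

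The function $Y$ is computable from $\Gamma$ and $k$. If $k\notin\IND(\Gamma)$, it represents $[0,1]$. Otherwise, $z$ differs from all $s_\beta$ with $\beta<\alpha_0$, so $Y(z)=0$ and $Y$ represents $[0,1]\setminus\{z\}$. Hence $k\in\IND(\Gamma)$ if and only if $\Delta(Y)(\frac12)<1$.
\end{proof}

This should be contrasted with \cite[Corollary 7.6]{NS20}, by which $\Delta$ and $\exists^2$ compute only hyperarithmetical functions.

\section{The role of definability and large cardinals}\label{chaos}
In this section, we prove Theorem \ref{C}. We work in $\ZFC$, with functionals in the ordinary sense, i.e.\ with inputs $G:\N^\N\to\N$.

\subsection{Functionals from stationary sets}
A \emph{history} is a well-ordered sequence $h=(m_\xi,w_\xi)_{\xi<\lambda}$, where the \emph{labels} $m_\xi\in\N$ are distinct and $w_\xi\in\N^\N$. Its code $\code h$ is the characteristic function of
\[
\{\langle0,m_\xi,m_\eta\rangle:\xi\le\eta<\lambda\}\cup\{\langle1,m_\xi,k,w_\xi(k)\rangle:\xi<\lambda,\ k\in\N\}.
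\]
Let $|w|$ be the ordinal coded by $w$, or $0$ if $w$ does not code a well-ordering. Define the \emph{height} by $\hgt(\emptyset)=0$ and $\hgt(h*(m,w))=\hgt(h)+|w|+1$, taking suprema at limits. For $S\subseteq\omega_1$, the history $h$ is \emph{$S$-legal} if $\hgt(h\res\eta)\in S$ for all limit ordinals $\eta\le\lambda$.

\begin{defi}
The \emph{move} of $G$ at $h$ is $\big(G(\langle0\rangle*\code h),\ \lambda k.G(\langle k+1\rangle*\code h)\big)$. Starting from $\emptyset$, append the move of $G$ as long as the current history is $S$-legal and the move has a new label, and take unions at limits. The final history is the \emph{$S$-run} of $G$, and $\Phi_S(G)$ is its code.
\end{defi}
The functional $\Phi_S$ is countably based and definable from $S$. Codes grow by inclusion along the run, so the construction is a non-monotone induction and $\Phi_S\preceq\IND$. If $S\subseteq S'$, an operation extracts the $S$-run from the $S'$-run, so $\Phi_S\preceq\Phi_{S'}$.

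\begin{thm}\label{stat}
If $S\setminus S'$ is stationary, then $\Phi_S\not\preceq\Phi_{S'}$.
\end{thm}

We first develop some machinery. Fix $S$ and $S'$ as in the theorem. A \emph{condition} is a pair $(h,A)$, where $h$ is $S$-legal and $A$ is an infinite set of labels not used in $h$. An \emph{$A$-extension} of $h$ is an $S$-legal history extending $h$ whose new labels are in $A$. For conditions, write $(h',A')\le(h,A)$ if $h'$ is an $A$-extension of $h$ and $A'\subseteq A$. A set $R$ of histories, closed under extension, is \emph{dense below} $(h,A)$ if for every $(h',A')\le(h,A)$, some $A'$-extension of $h'$ lies in $R$. Let $\theta$ be a sufficiently large regular cardinal.

\begin{lemma}\label{fusion}
Let $R_0,R_1,\dots$ be dense below $(h,A)$, and let $(h',A')\le(h,A)$. Let $M\prec H(\theta)$ be countable and contain $S,h',A'$, and each $R_j$. Assume that $\delta=M\cap\omega_1$ is in $S$. Then there is a chain $h'=h_0,h_1,\dots$ of histories in $M$, with $h_{j+1}\in R_j$, whose union is an $A'$-extension of $h'$.

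In particular, $\bigcap_jR_j$ is dense below $(h,A)$.
\end{lemma}
\begin{proof}
Split $A'$ into infinite sets $A_j\in M$, and let $(\delta_j)$ be cofinal in $\delta$. Given $h_j$, append $(\min A_j,w)$, where $w\in M$ codes $\delta_j$. Then extend into $R_j$ using the other labels in $A_j$; by elementarity, this can be done in $M$. The union has limit length and height $\delta\in S$, so it is $S$-legal. The last claim follows since $S$ is stationary, so that a suitable $M$ exists.
\end{proof}

For a history $H$, let $G_H$ be the functional whose move at $H\res\xi$ is $H(\xi)$, for all $\xi$ below the length of $H$, and which is $0$ at all other arguments. Fix a type two functional $F$. We consider computation tuples $t$, with real and numerical arguments, relative to $\Phi_{S'}$, $F$, and a variable $G$. We say that $t$ \emph{converges at} $H$ if it converges for $G=G_H$.

Let $R_t$ be the set of histories $h$ such that $t$ has the same value at all $H\supseteq h$ at which it converges. We say that $t'$ \emph{precedes} $t$ \emph{over} $h$ if $t'$ is an immediate sub-computation of $t$ at every $H\supseteq h$ at which $t$ converges.

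\begin{lemma}\label{step}
Suppose that $R_{t'}$ is dense below $(h',A')$ whenever $(h',A')\le(h,A)$ and $t'$ precedes $t$ over $h'$. Then $R_t$ is dense below $(h,A)$.
\end{lemma}
\begin{proof}
Let $(h',A')\le(h,A)$. We can make two successive extensions of $h'$ by splitting $A'$ into two infinite sets, and we do so without further mention.

Initial computations and invalid indices are trivial. For composition and primitive recursion, first extend so as to fix the value of the inner sub-computation. This determines the outer one, whose value we fix next. Permutation and enumeration have a single sub-computation.

\smallskip

Suppose $t$ applies $F$ or $G$ to $\lambda n.t_n$. By Lemma \ref{fusion}, we can extend into $\bigcap_nR_{t_n}$, which fixes the argument $f$. This suffices for $F$. For $G$, we have $G_H(f)=0$ for all $H$ unless $f=\langle k\rangle*\code g$ for some history $g$. In that case, append one more entry, such that the result is not an initial segment of $g$. This fixes $G_H(f)$.

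\smallskip

Finally, suppose $t$ applies $\Phi_{S'}$ to $\lambda x.t_x$, and write $K_H$ for this argument at $H$. Every $R_{t_x}$ is dense below $(h,A)$. For $\lambda<\omega_1$, let $Q_\lambda$ be the set of histories $h''$ that have a \emph{witness} $g$ in the following sense: for all $H\supseteq h''$ at which $t$ converges, the $S'$-run of $K_H$, cut off at length $\lambda$, equals $g$.

Each $Q_\lambda$ is dense below $(h,A)$, by induction on $\lambda$. This is trivial for $\lambda=0$, and it follows from Lemma \ref{fusion} at limits. To reach $Q_{\lambda+1}$, first extend into $Q_\lambda$, with witness $g$. Then extend into $R_{t_x}$ for all $x$ of the form $\langle k\rangle*\code g$, again by Lemma \ref{fusion}. This fixes the move at $g$.

Now choose a countable $M\prec H(\theta)$ containing $S,h',A'$, the sequence $(Q_\lambda)$, and the witness relation, such that $\delta=M\cap\omega_1\in S\setminus S'$. Let $(\delta_j)$ be increasing and cofinal in $\delta$. Apply Lemma \ref{fusion} to the sets $Q_{\delta_j}$, obtaining a chain $(h_j)$ with union $h^*$. By elementarity, $h_{j+1}\in Q_{\delta_j}$ has a witness $g_j\in M$.

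Let $t$ converge at $H\supseteq h^*$. The $S'$-run of $K_H$, cut off at $\delta$, is $g=\bigcup_jg_j$. If $g$ has length below $\delta$, it is the whole run. Otherwise $\hgt(g)=\delta$, since heights are at least lengths and each $g_j$ lies in $M$. As $\delta\notin S'$, the history $g$ is not $S'$-legal and is again the whole run. So the run does not depend on $H$, and $h^*\in R_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stat}]
Suppose that $\Phi_S(G)(n)=\{e\}(\Phi_{S'},F,G,n)$ for all $G$ and $n$, and let $t^n$ be the tuple on the right.

We claim that each $R_{t^n}$ is dense below $(\emptyset,\N)$. If not, Lemma \ref{step} yields descending conditions $(h_i,A_i)$ and tuples $t_0=t^n,t_1,\dots$ such that $R_{t_i}$ is not dense below $(h_i,A_i)$ and $t_{i+1}$ precedes $t_i$ over $h_{i+1}$. The union $H$ of the $h_i$ is a history, and $t_0$ converges at $H$. By induction, each $t_i$ converges at $H$ and has $t_{i+1}$ as an immediate sub-computation. This contradicts the well-foundedness of convergent computations.

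By Lemma \ref{fusion}, some $S$-legal $h$ with only even labels lies in every $R_{t^n}$. Then $\Phi_S(G_H)$ is the same for all $H\supseteq h$. However, for $H=h*(1,w)$, the $S$-run of $G_H$ extends $H$ and therefore depends on $w$. This is a contradiction.
\end{proof}

\subsection{Consequences}
We can now establish the remaining result from Section \ref{overview}.

\begin{proof}[Proof of Theorem \ref{C}]
Partition $\omega_1$ into stationary sets $S_i$ for $i<\omega_1$. By Theorem \ref{stat} and the observations preceding it, the map sending $X\subseteq\omega_1$ to the degree of $\Phi_{\bigcup_{i\in X}S_i}$ is an order embedding.

If an ordinal definable set $S\subseteq\omega_1$ and its complement are both stationary, then $\Phi_S$ and $\Phi_{\omega_1\setminus S}$ are definable and incomparable. Hence, comparability implies that every subset of $\omega_1$ in $\HOD$ contains or misses a club. The restriction of the club filter to $\HOD$ is ordinal definable, so it belongs to $\HOD$. There it is a non-principal ultrafilter on $\omega_1^V$ that is $\omega_1^V$-complete.
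\end{proof}

\begin{cor}
If $V=L$, there are incomparable definable countably based functionals below $\IND$. If $\ZFC+\LGD$ is consistent, the existence of incomparable definable countably based functionals is independent of $\ZFC+\CH$.
\end{cor}
\begin{proof}
In $L$, there is a definable stationary set with stationary complement. The other half follows from Theorem \ref{A} and Lemma \ref{con}.
\end{proof}

We finish with a remark on what we have not proved.

\begin{rem}
First of all, Theorem \ref{C} gives only a measurable cardinal as a lower bound for the consistency strength of Theorem \ref{A}, far below our upper bound. Secondly, we have identified the successor of a degree only for degrees of the form $B_U$. Thirdly, Theorem \ref{A} concerns total functionals and does not order the partial ones studied in \cite{NS24}. Finally, Theorem \ref{B} uses $\CH$ and a type two parameter, and it does not decide the complexity of Baire realisers without these.
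\end{rem}

\end{document}
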